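\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{H_{\rm hom}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{Existence of spectrally stable inviscid roll waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inviscid Saint Venant equations have spectrally stable roll waves at every Froude number $2<F\le4$. In this range the explicit low-frequency boundary of Johnson, Noble, Rodrigues, Yang and Zumbrun is a true transition between stability and instability. For all roll waves, we establish the two conditions on stability indices that those authors checked numerically. We also prove that all sufficiently long waves are unstable, as are all waves of sufficiently large Froude number. The proofs are not computer-assisted.
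\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A shallow layer of fluid of height $h$ and flux $q$ running down an incline is modeled by the inviscid Saint Venant equations
\begin{equation}\label{sv}
h_t+q_x=0,\qquad q_t+\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)_x=h-\frac{|q|q}{h^2},
\end{equation}
where $F$ is the Froude number. For $F>2$ these admit Dressler's \emph{roll waves} \cite{D}, periodic traveling waves with one shock per period. Scaling the sonic height to $1$, we may parametrize the waves by $F$ and their minimal height $H_-\in(\Hh(F),1)$. The period $X$ tends to infinity as $H_-\to\Hh$.

The spectral problem for these waves was formulated by Noble \cite{N}, who proved high-frequency stability of long waves. Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{J} encoded it in a periodic Evans--Lopatinsky determinant and computed a stability diagram numerically. In that diagram the stable waves lie between an explicit low-frequency boundary and a medium-frequency boundary, which meet at $F\approx16.3$. Yang and Zumbrun \cite{YZ} extended the diagram to two dimensions, again with the help of numerics. Rodrigues and Zumbrun \cite{RZ} derived linear damping estimates from a high-frequency condition which, as they point out, had been checked only numerically.

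Complete proofs of stability are available for neighboring problems: viscous roll waves near $F=2$ \cite{B}, and hydraulic shocks of \eqref{sv} \cite{SYZ,FRYZ}. To our knowledge, however, no roll wave of \eqref{sv} has been proved spectrally stable. The obstacle is the range of medium frequencies, where no expansion applies.

\subsection{The Evans--Lopatinsky determinant}
Let $\Delta(\lambda,\xi)$ be the determinant of \cite{J}, recalled in Section~\ref{s:frame}. A wave is \emph{spectrally stable} if $\Delta(\lambda,\xi)\ne0$ whenever $\Re\lambda>0$ and $\xi\in\mathbb R$, and \emph{unstable} otherwise. Near $\lambda=0$,
\[
\Delta(\lambda,\xi)=\lambda\Big(\alpha_0\lambda+\frac{e^{i\xi X}-1}{iX}\,\alpha_1+O\big(|\lambda|(|\lambda|+|\xi|)\big)\Big).
\]
If $\alpha_0\neq0$, then $\alpha=\alpha_1/(i\alpha_0)$ is the group velocity relative to the wave, and $\alpha=0$ is the low-frequency boundary.

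The two main theorems of \cite{J} (Theorems 1.13 and 1.15; we use the arXiv numbering) are conditional. The first says that unstable spectrum is bounded if an index $\mathbf I$ is less than $1$. The second assumes $\alpha_0\ne0$ and reads off the parity of the number of positive roots of $\Delta(\cdot,0)$ and $\Delta(\cdot,\pi/X)$ from $\alpha_0$ and $\alpha_1$.

\subsection{Main results}
Our first result removes these conditions.

\begin{theorem}[Stability indices]\label{t:ind}
Every roll wave of \eqref{sv} satisfies $\mathbf I<1$ and $\alpha_0>0$. For each $F>2$ there is exactly one value $H_-=H_\alpha(F)$ at which $\alpha=0$. If $H_->H_\alpha(F)$, then $\alpha>0$ and $\Delta(\cdot,\pi/X)$ has a positive root, so the wave is unstable.
\end{theorem}

In particular, the high-frequency hypothesis of \cite{RZ} always holds for \eqref{sv}. Our main result concerns the other side of the curve $H_\alpha$.

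\begin{theorem}[Stability]\label{t:stab}
Let $2<F\le4$. There is $H_\flat(F)<H_\alpha(F)$ such that all roll waves with $H_\flat(F)<H_-\le H_\alpha(F)$ are spectrally stable. More precisely, $\Delta(\lambda,\xi)\neq0$ for all $\xi\in\mathbb R$ and all $\lambda\ne0$ with $\Re\lambda\ge0$.
\end{theorem}

By Theorem~\ref{t:ind}, the endpoint $H_\alpha(F)$ is sharp. Finally, we confine the stable region in the two remaining directions.

\begin{theorem}[Instability]\label{t:inst}
\emph{(i)} For each $F>2$, all roll waves with $H_-$ sufficiently close to $\Hh(F)$ are unstable.
\emph{(ii)} There is $F_0$ such that all roll waves with $F\ge F_0$ are unstable.
\end{theorem}

\begin{remark}
With the conventions above, the argument of \cite[\S6.2]{J} also gives instability for $\alpha>0$. Part (iii) of Theorem 1.15 in the arXiv version is printed with the opposite sign. We do not use it.
\end{remark}

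\subsection{Discussion and open problems}
We reduce the eigenvalue problem to a scalar second-order equation, as was done for hydraulic shocks in \cite{SYZ}. The Sturm--Liouville argument of that paper is replaced here by a comparison of two boundary values $\Phi_\pm(\lambda)$ of one solution. On the curve $\alpha=0$ both are divisible by $\lambda$. We bound the quotients, one from above and one from below, by constants valid in the whole closed right half-plane. The unknown $G$ used for this is a variant of the high-frequency correctors of \cite{N,J,RZ}, used here at all frequencies.

The results confirm the qualitative features of the diagram of \cite{J}, but fall short of the whole diagram. We do not prove stability for $4<F<16.3$, our $H_\flat$ and $F_0$ are not explicit, and we do not locate the medium-frequency boundary. Nonlinear stability also remains open.

\section{Dressler's roll waves}

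We recall the profiles from \cite[\S2]{J}. Write $F=r(r+1)$ with $r>1$, and set
\[
U=F+1-\frac1H,\qquad a=H-\frac1{H^2},\qquad
R=F^2H-U^2=\frac{F^2}{H^2}(H-1)\Big(H-\frac1{r^2}\Big)\Big(H-\frac1{(r+1)^2}\Big).
\]
Then $\Hh=r^{-2}$. The wave has speed $c=1+1/F$, fluid velocity $u=U/F$ and flux $Q=Hu$. On $(0,X)$ its height solves $H_x=\Psi(H):=R/a>0$, increasing from $H_-$ to $H_+>1$. With $\{f\}=f(X^-)-f(0^+)$, the jump condition is
\begin{equation}\label{rh}
\{H^2+2/H\}=0,\qquad\text{that is,}\qquad H_-H_+(H_-+H_+)=2.
\end{equation}
Primes denote $d/dH$, and subscripts $\pm$ denote values at $H_\pm$.

Let $\ell$ be the affine function agreeing with $R$ at $H_\pm$. Its slope $K$ is positive, since $R_-<0<R_+$. Define
\[
H_*=\frac3{F+1},\qquad z=H_*^{-1/2}\in(1,r),\qquad \delta=1-H_*,\qquad \Phi_0=\ell(H_*).
\]

\begin{lemma}\label{l:sec}
We have $R\le\ell$ on $[H_-,H_+]$ and $F^2-4z^3\le K\le F(F-2)$. Moreover, $\Phi_0$ is a strictly decreasing function of $H_-$, with a unique zero $H_\alpha\in(\Hh,H_*)$.
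\end{lemma}

\begin{proof}
The second divided difference of $R$ at $H_-,H,H_+$ is
\[
\frac{2(F+1)-H_-^{-1}-H^{-1}-H_+^{-1}}{H_-HH_+}.
\]
It is positive because $2(F+1)>2r^2+1$. Hence $R\le\ell$.

Let $\Pi=1/(H_-H_+)$. By \eqref{rh}, $\Pi$ decreases as $H_-$ increases, $\Pi>1$, and $2\Pi^2=H_-^{-1}+H_+^{-1}<r^2+1$. A computation gives
\[
K=F^2-2(F+1)\Pi+2\Pi^3,\qquad \Phi_0=\Pi-(F+1-2\Pi^2)^2+\frac{3K}{F+1}.
\]
Minimizing in $\Pi$ gives the lower bound on $K$. The upper bound follows from $F(F-2)-K=2(\Pi-1)(F-\Pi^2-\Pi)$.

Since $F+1-2\Pi^2>r>1$,
\[
\frac{d\Phi_0}{d\Pi}=8\Pi(F+1-2\Pi^2)-5+\frac{18\Pi^2}{F+1}>0 .
\]
The limit of $\Phi_0$ is $-F(F-2)\delta<0$ as $H_-\to1$, and $K(H_*-\Hh)>0$ as $H_-\to\Hh$. At the zero, $K(H_--H_*)=R_-<0$, so $H_\alpha<H_*$.
\end{proof}

\section{Spectral stability framework}\label{s:frame}

\subsection{The determinant}
The interior eigenvalue equations are
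\begin{equation}\label{ev}
\lambda h+(q-ch)_x=0,\qquad \lambda q+\mathcal F_x=\Big(1+\frac{2u^2}H\Big)h-\frac{2u}Hq,
\end{equation}
where $\mathcal F=(H/F^2-u^2)h+(2u-c)q$. We use the following facts from \cite[\S4.3, Appendix A, Propositions 6.1--6.2]{J}.

\smallskip
(F1) For $\Re\lambda>-(F-2)/2$, the solutions of \eqref{ev} that are analytic at the sonic point $x_s$, where $H=1$, form a line. It has a generator $(h,q)$, analytic in $\lambda$, with $ch-q=\lambda\delta$ at $x_s$, and equal to $(H_x,Q_x)$ at $\lambda=0$. With $\{f\}_\xi=f(X^-)-e^{i\xi X}f(0^+)$,
\[
\Delta(\lambda,\xi)=\det\begin{pmatrix}\lambda\{H\}&\{q-ch\}_\xi\\ \lambda\{Q\}-\{R\}/F^2&\{\mathcal F\}_\xi\end{pmatrix}.
\]

(F2) Let $\sigma=\sqrt H+1/H$. There is a smooth function $\tilde\gamma$ such that, as $\lambda\to+\infty$, the vector $\lambda^{-1}\exp\big(-\int_{x_s}^x(\lambda F/\sigma+\tilde\gamma)\big)(h,q)$ converges uniformly to a positive constant multiple of $(1,u-\sqrt H/F)$. By definition, $\mathbf I=(\sigma_-/\sigma_+)^2\exp(-\int_0^X\tilde\gamma)$.

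\smallskip
(F3) As $\lambda\to+\infty$, $\Delta(\lambda,\xi)$ is asymptotic, uniformly in $\xi$, to a positive function of $\lambda$ alone.

\subsection{Scalar reduction}
Put $\Lambda=F\lambda$ and $ch-q=\lambda m(H)$. Then $h=\Psi m'$ and $\mathcal F=F^{-2}(Rm'+2\Lambda m/H)-c\lambda m$, and \eqref{ev} becomes
\begin{equation}\label{m}
Rm''+\frac{2\Lambda}Hm'=\Lambda\Big(\frac{\Lambda+2U/H}{\Psi}+\frac2{H^2}\Big)m,\qquad m(1)=\delta .
\end{equation}
The solution $m$ is defined for all $H>\Hh$ and does not depend on $H_-$. At $\Lambda=0$ it equals $H-H_*$. Since $\{Q\}=c\{H\}$, a row operation gives
\begin{equation}\label{Dm}
\Delta=\lambda F^{-2}\{H\}\,\big\{Rm'+(2\Lambda/H-K)m\big\}_\xi .
\end{equation}

To remove the term in $\Lambda^2$ from \eqref{m}, introduce
\[
\rho=H^{-1/2},\quad V=\rho U,\quad M=\rho^2+\rho+1,\quad y=\frac{F+1}M-1,\quad J=\frac{V(V+2)}{V+F}.
\]
These satisfy
\begin{equation}\label{fac}
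R=H(F^2-V^2),\qquad V-F=(\rho-1)yM,\qquad yM=(r-\rho)(r+\rho+1).
\end{equation}
Set $\Theta(H)=\int_1^H dH/(\sigma\Psi)$ and $m=e^{\Lambda\Theta}f$. Using $R\Theta'=\sqrt H-1/H$ and $R'=F^2-2U/H^2$, we obtain
\begin{equation}\label{f}
f''=\Lambda\chi(wf-f'),\qquad f(1)=\delta,\quad f'(1)=1,
\end{equation}
where
\begin{equation}\label{w}
\chi=\frac{2\sqrt H}R,\qquad w=\frac1{4H}+\frac{(1-\rho^3)V(V+2)}{2R}=\frac{\rho^2(y+2J)}{4y}>0 .
\end{equation}
Note that $w(1)=1/\delta$. Formula \eqref{Dm} now takes the following form.

\begin{proposition}\label{p:det}
Let $\Phi_\pm(\Lambda)$ be the value of $Rf'+(\Lambda\sigma-K)f$ at $H_\pm$. Then $\Phi_\pm(0)=\Phi_0$, and
\[
\Delta(\lambda,\xi)=\lambda F^{-2}\{H\}\big(e^{\Lambda\Theta_+}\Phi_+-e^{i\xi X}e^{\Lambda\Theta_-}\Phi_-\big).
\]
\end{proposition}

\begin{corollary}\label{c:crit}
\emph{(i)} If $\Re\Lambda\ge0$, $\Lambda\ne0$ and $|\Phi_+(\Lambda)|>|\Phi_-(\Lambda)|$, then $\Delta(\lambda,\xi)\neq0$ for all $\xi$.
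\emph{(ii)} If $|\Phi_-(\Lambda)|>|\Phi_+(\Lambda)|$ for some imaginary $\Lambda$, then the wave is unstable.
\end{corollary}

\begin{proof}
Part (i) holds because $\Theta_-<0<\Theta_+$. In case (ii), $|e^{\Lambda\Theta_+}\Phi_+|-|e^{\Lambda\Theta_-}\Phi_-|$ is negative somewhere in $\Re\Lambda>0$. By (F3) it is positive for large real $\Lambda$. So it vanishes at some point of $\Re\Lambda>0$, and there $\Delta=0$ for a suitable $\xi$.
\end{proof}

\section{Low-frequency analysis}

\begin{proposition}\label{p:lf}
For every roll wave,
\[
\alpha_0=\frac{2\{H\}}{F(F+1)}\int_0^X\big(\ell(H)+KH\big)\,dx>0,\qquad \alpha=-\frac{X\{H\}}{F^2\alpha_0}\,\Phi_0 .
\]
If $\Phi_0<0$, then $\Delta(\cdot,\pi/X)$ has a positive root.
\end{proposition}

\begin{proof}
Write $m=H-H_*+\Lambda m_1+O(\Lambda^2)$ and $C_0=2/(F+1)$. We have $HR'-R=(F+1)U(H-H_*)/H$ and $a-Ha'=-3/H^2$. Hence \eqref{m} gives
\[
Rm_1''=\frac{2U(H-H_*)}{H\Psi}-\frac{2H_*}{H^2}=C_0R\,\frac{H\Psi'}{\Psi^2}.
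\]
Thus $m_1=C_0(xH-2\int_0^xH\,dx)$ up to an affine function of $H$. (This is the scaling mode used in \cite[\S5.1]{J}.) Affine functions do not contribute to $\{Rm_1'-Km_1\}$, because $R-KH=\ell(0)$ at both ends. Therefore
\[
\Big\{Rm_1'-Km_1+\frac{2(H-H_*)}H\Big\}=C_0\Big(X\ell(0)+2K\int_0^XH\,dx-\Big\{H^2+\frac2H\Big\}\Big).
\]
With \eqref{rh} and \eqref{Dm}, this is the formula for $\alpha_0$. It is positive since
\[
\int_0^X\ell(H)\,dx\ge\int_0^XR\,dx=\int_{H_-}^{H_+}a\,dH=0 .
\]
The formula for $\alpha$ follows from Proposition~\ref{p:det}. Finally, $\Delta(\lambda,\pi/X)=2\lambda F^{-2}\{H\}\Phi_0+O(\lambda^2)$ is real for real $\lambda$, and is positive for large $\lambda$ by (F3).
\end{proof}

\section{High-frequency analysis}

\begin{proposition}\label{p:hf}
For every roll wave, $\mathbf I=\exp\big(-\int_{H_-}^{H_+}(w+\sigma'/\sigma)\,dH\big)<1$.
\end{proposition}

\begin{proof}
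By (F2), as $\lambda\to+\infty$, $f$ converges uniformly to a nonzero multiple $f_\infty$ of $\sigma\exp\int\tilde\gamma$. Divide \eqref{f} by $\Lambda$ and pass to the limit in distributions on $H\ne1$. This gives $f_\infty'=wf_\infty$, and hence the formula. Next,
\[
H\Big(w+\frac{\sigma'}\sigma\Big)=\frac{3(1-\rho^3)}{4(1+\rho^3)}+\frac{V(V+2)(1-\rho^3)}{2(F^2-V^2)} .
\]
The second term equals $J/(2y)>0$, so the sum is positive for $\rho\le1$. For $\rho>1$ the second term exceeds $(\rho^3-1)/2$, while the first exceeds $-3(\rho^3-1)/8$.
\end{proof}

Lemma~\ref{l:sec} and Propositions~\ref{p:lf} and~\ref{p:hf} prove Theorem~\ref{t:ind}.

\section{Medium-frequency analysis: stability}

\subsection{A first-order system}
Let
\[
s=\frac{H-H_*}\delta,\qquad P=\frac1{\delta w},\qquad \eps=1-P_s,\qquad \kappa=K(H-H_*)\chi,
\]
and $g=f/\delta$, $A=f'$, $G=PA-g$. Then \eqref{f} reads
\begin{equation}\label{sys}
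g_s=A=\frac{g+G}P,\qquad G_s=-\eps A-\delta\Lambda\chi G,
\end{equation}
with $P=g=1$ and $G=0$ at $s=1$.

At $H_\pm$ we have $R=\Phi_0+K(H-H_*)$. Also, $f-(H-H_*)f'$ vanishes at $H=1$ and has derivative $\Lambda(H-H_*)\chi G/P$. Consequently
\begin{equation}\label{phi}
\Phi_\pm=\Phi_0A_\pm+\delta\Lambda\varphi_\pm,\qquad \varphi_\pm=\sigma_\pm g_\pm-\int_1^{s_\pm}\kappa G\,\frac{ds}P .
\end{equation}

For the rest of this section, $\Re\Lambda\ge0$. Since $\chi$ has the sign of $s-1$, the last term of \eqref{sys} does not increase $|G|$ as $s$ moves away from $1$. Thus
\begin{equation}\label{Gb}
|G(s)|\le\Big|\int_1^s|\eps A|\,ds\Big| .
\end{equation}

\subsection{Estimates on the low-frequency boundary}

\begin{proposition}\label{p:main}
Let $2<F\le4$ and $H_-=H_\alpha(F)$. Then for all $\Re\Lambda\ge0$,
\[
|\varphi_-|\le3.43,\qquad \Re\varphi_+\ge3.68 .
\]
\end{proposition}

The proof uses the following bounds on the coefficients, which are verified in Appendix~\ref{s:app}. We write $P_*$ for the value of $P$ at $H_*$.

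\begin{lemma}\label{l:co}
Let $2<F\le4$ and $H_-=H_\alpha(F)$.

\emph{(a)} On $[H_*,1]$, $\eps$ is decreasing in $H$, $0<\eps\le1/2$, and
\[
\int_0^1|\kappa|\,P_*(1-s)\Big(\frac3{2P+s}\Big)^{1/2}\frac{ds}P\le1 .
\]

\emph{(b)} On $[H_-,H_*]$, let $\tau=\int_H^{H_*}w\,dH$ and $T=\tau(H_-)$. Then
\[
-1\le\eps\le0.59,\qquad T\le2.2,\qquad \sigma_-^2P_*\le2,\qquad 0\le\kappa\le2\sigma_-e^{\tau-T}.
\]

\emph{(c)} On $[1,H_+]$, $Y=3y/(F-2)$ increases from $1$ to $Y_+\in[5/3,1.9]$. Define $n$ by $w\,dH=n\,dY/Y$. Then
\[
2-0.55(Y-1)\le n\le2,\qquad n|\eps|\le1,\qquad 2\le\kappa\le\bar\kappa:=\frac Y{Y-1}+\frac{5Y}9 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{Step 1: $H_*\le H\le1$.} Let $D=P-s$, so that $D_s=-\eps$ and $D(1)=0$. By (a), $D$ is convex and $0<D\le P_*(1-s)$ for $0\le s<1$. Define
\[
\cE=\frac{|g|^2-|G|^2}P+\frac{3|G|^2}D .
\]
The first term equals $2\Re(A\bar g)-P|A|^2$, and $A_s=-\delta\Lambda\chi G/P$. Hence
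\[
\cE_s=3\eps\Big|A-\frac GD\Big|^2+(1-2\eps)|A|^2+2\delta(\Re\Lambda)|\chi|\Big(\frac3D-\frac1P\Big)|G|^2\ge0 .
\]
Since $G=O(1-s)$ and $\eps(1)>0$, we have $\cE\to1$ as $s\to1$. So $\cE\le1$, that is,
\begin{equation}\label{ell}
|g|^2+\frac{2P+s}D|G|^2\le P .
\end{equation}
By Cauchy--Schwarz, $|A|^2\le3/(2P+s)$. As $2P+s$ is increasing, \eqref{Gb} gives $|G|\le D\,(3/(2P+s))^{1/2}$. Using (a), and \eqref{ell} at $s=0$, we conclude that
\begin{equation}\label{st1}
\int_0^1|\kappa G|\,\frac{ds}P\le1,\qquad |G(H_*)|^2+\tfrac12|g(H_*)|^2\le\tfrac12P_* .
\end{equation}

\emph{Step 2: $H_-\le H\le H_*$.} Here $g_\tau=-g-G$ and $G_\tau=\eps(g+G)+\delta\Lambda\chi PG$, with $\chi<0$. Thus
\[
\big(|G|^2+\tfrac12|g|^2\big)_\tau\le2\eps|G|^2-|g|^2+(2\eps-1)\Re(G\bar g)\le\tfrac65\big(|G|^2+\tfrac12|g|^2\big).
\]
The second inequality holds because $6.4(1.2-2\eps)\ge(2\eps-1)^2$ for $-1\le\eps\le0.59$. Hence $|G|\le(P_*/2)^{1/2}e^{3\tau/5}$. Solving for $g$ in \eqref{phi},
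\[
\varphi_-=\int_0^1\kappa G\,\frac{ds}P+\sigma_-e^{-T}g(H_*)-\int_0^T\big(\sigma_-e^{\tau-T}-\kappa\big)G\,d\tau .
\]
By (b), the last kernel has modulus at most $\sigma_-e^{\tau-T}$. So (b) and \eqref{st1} give
\[
|\varphi_-|\le1+\sqrt2\,e^{-T}+\tfrac58\big(e^{3T/5}-e^{-T}\big).
\]
The right side is convex in $T$, and is less than $3.43$ at $T=0$ and at $T=2.2$.

\emph{Step 3: $1\le H\le H_+$.} By \eqref{sys}, \eqref{Gb} and (c),
\[
|g|\le1+2\int_1^Y(|g|+|G|)\frac{dY}Y,\qquad |G|\le\int_1^Y(|g|+|G|)\frac{dY}Y .
\]
Hence $|g|+|G|\le Y^3$ and $|G|\le\hat G:=(Y^3-1)/3$.

Let $E=\exp\int_1^Hw\,dH$ and $\Sigma=\sigma_+E_+$. Solving for $g$ in \eqref{phi},
\[
\varphi_+=\Sigma-\int_1^{H_+}\Big(\kappa-\frac\Sigma E\Big)G\,w\,dH,
\qquad\text{so}\qquad
\Re\varphi_+\ge\Sigma-\int_1^{Y_+}\Big|\kappa-\frac\Sigma E\Big|\hat G\,\frac{n\,dY}Y .
\]
The bounds on $n$ give $2Y-1\le E\le Y^2$. They also give
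\[
E|_{Y=5/3}\ge(5/3)^{2.55}e^{-11/30}>2.549,\qquad \frac{dE}{dY}\ge2.1\quad\text{for }Y\ge\tfrac53 .
\]
Put $t=Y_+-5/3\in[0,7/30]$. Since $\sigma>1.889$ everywhere, $\Sigma\ge\Sigma_0:=4.8+3t$.

Our lower bound for $\Re\varphi_+$ is nondecreasing in $\Sigma$, because $n\hat G/(YE)\le1$ and $Y_+<2$. We may therefore replace $\Sigma$ by $\Sigma_0$. Next,
\[
E(\bar\kappa+\kappa)\ge(2Y-1)(\bar\kappa+2)\ge\frac1{Y-1}+\frac{50}9+\frac{23}3(Y-1)>11\ge2\Sigma_0 .
\]
It follows that $|\kappa-\Sigma_0/E|\le\bar\kappa-\Sigma_0/E\le\bar\kappa-\Sigma_0/Y^2$. Using $n\le2$, we get $\Re\varphi_+\ge\Sigma_0(1+I_1)-I_2$, where
\[
I_1=\frac23\int_1^{Y_+}(1-Y^{-3})\,dY,\qquad
I_2=\int_1^{Y_+}\Big(\frac23(Y^2+Y+1)+\frac{10}{27}(Y^3-1)\Big)dY .
\]
Both are convex in $Y_+$. The tangent at $5/3$ gives $I_1\ge0.231+0.52t$, and the chord on $[5/3,1.9]$ gives $I_2\le2.219+5.72t$. Therefore
\[
\Re\varphi_+\ge(4.8+3t)(1.231+0.52t)-2.219-5.72t\ge3.68 .\qedhere
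\]
\end{proof}

\subsection{Proof of Theorem \ref{t:stab}}
The functions $g$, $A$, $G$ do not depend on $H_-$. By \eqref{sys}, \eqref{Gb} and Gronwall's lemma, $g$, $A$ and $G/(s-1)$ are bounded on compact subsets of $H>\Hh$, uniformly in $\Re\Lambda\ge0$. So $\varphi_\pm$ are continuous in $H_-$, uniformly in $\Lambda$.

Take $H_-\le H_\alpha$ close to $H_\alpha$. Then $\Re\varphi_+\ge3.6$, $|\varphi_-|\le3.5$, and $\Phi_0\ge0$ is small. Below, $C$ and $c_0$ denote positive constants independent of $H_-$ and $\Lambda$. By \eqref{phi},
\[
|\Phi_+|-|\Phi_-|\ge\delta|\Lambda|/10-C\Phi_0 .
\]
This is positive unless $|\Lambda|\le10C\Phi_0/\delta$.

For such small $\Lambda$, we use that $A\equiv1$ at $\Lambda=0$. It gives $\Phi_\pm=\Phi_0+\Lambda\tilde\varphi_\pm$, where $\tilde\varphi_\pm=\delta\varphi_\pm+O(\Phi_0)$ is analytic on a fixed disk about $0$ and real on the real axis. Hence
\begin{align*}
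|\Phi_+|^2-|\Phi_-|^2&=2\Phi_0\Re\big(\Lambda(\tilde\varphi_+-\tilde\varphi_-)\big)+|\Lambda|^2\big(|\tilde\varphi_+|^2-|\tilde\varphi_-|^2\big)\\
&\ge2\Phi_0(\Re\Lambda)(\tilde\varphi_+-\tilde\varphi_-)(0)+(c_0-C\Phi_0)|\Lambda|^2 .
\end{align*}
Since $(\tilde\varphi_+-\tilde\varphi_-)(0)>0$, this is positive for $\Lambda\neq0$ when $\Phi_0$ is small. Corollary~\ref{c:crit}(i) completes the proof. \qed

\section{Medium-frequency analysis: instability}

We prove Theorem~\ref{t:inst} by means of Corollary~\ref{c:crit}(ii). Let $v=H-\Hh$.

\subsection{Long waves}
As $v\to0$, we have $\chi\sim-c_1/v$ and $w\sim n_0/v$, where $c_1>0$ and
\[
n_0=\frac{(F+2)(r^2+r+1)}{2r(2r+1)}>1 .
\]
So $v=0$ is a regular singular point of \eqref{f}, with indicial equation $p^2-(1+c_1\Lambda)p+n_0c_1\Lambda=0$. For small $\Lambda$, one root is near $1$, and the other is
\[
p=n_0c_1\Lambda+n_0(n_0-1)c_1^2\Lambda^2+O(\Lambda^3).
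\]
The Frobenius solution for the root near $1$ is analytic in $\Lambda$ and equals $v$ at $\Lambda=0$. There $f=H-H_*$ is not a multiple of $v$, so the two solutions are independent for all small $\Lambda$.

Fix a small imaginary $\Lambda\ne0$. Then $\Re p<0$, and $f\sim Cv^p$, $vf'\sim Cpv^p$ with $C\ne0$. As $H_-\to\Hh$,
\[
\Phi_-\sim Cv^p\big(R'(\Hh)p+\Lambda\sigma-K\big).
\]
The bracket has a nonzero limit if $\Lambda$ is small, because the limit of $K$ is positive. So $|\Phi_-|\to\infty$, while $\Phi_+$ stays bounded. This proves (i).

\subsection{Large Froude numbers}
By Theorem~\ref{t:ind}, we may assume $\Phi_0\ge0$. Take $\Lambda=i\mu F^2$, with $\mu\in(0,1/20)$ to be fixed independently of $F$. On each side of $H=1$, set $Z=m\exp(\Lambda\int dH/(HR))$, the antiderivative being real. Then
\begin{equation}\label{Z}
R^2Z''=(\Lambda^2H+\Lambda B)Z,\qquad B=U\Big(2-\frac U{H^2}\Big),\qquad |\Phi_\pm|=\Big|RZ'+\Big(\frac\Lambda H-K\Big)Z\Big|_\pm .
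\end{equation}

\emph{The limiting equation.} As $F\to\infty$, the coefficients of \eqref{m}, divided by $F^2$, converge uniformly on complex neighborhoods of compact subsets of $(0,\infty)$. So $m$ converges locally in $C^1$ to the analytic solution of
\[
(H-1)m''+\frac{2i\mu}Hm'=\frac{i\mu\big(i\mu(H^2+H+1)+2\big)}{H^2}\,m,\qquad m(1)=1 .
\]
This solution is $H+\frac32i\mu(H-1)+O(\mu^2)$. In the limit, therefore, $\Im(Z'\bar Z)=\mu/2+O(\mu^2)>0$ at $H=1/2$, and
\[
Z''=-\frac{\mu^2H+i\mu H^{-2}}{(H-1)^2}\,Z .
\]
Thus $\Im(Z'\bar Z)$ increases as $H$ decreases, and does not tend to $0$ as $H\to0$. The indicial equation at $H=0$ is $p^2-p+i\mu=0$, and $Z'\bar Z\to0$ for the solution belonging to the root near $1$. Hence $HZ'/Z$ tends to the other root, $i\mu-\mu^2+O(\mu^3)$. Fix $\mu$ so small that this root is interior to
\[
\mathcal K=\{p:\ \Re p\le0,\ \Im p\ge\mu/8,\ |p|\le1/4\}.
\]
Then there are $H_1\le1/10$ and $c_0>0$ such that, for all large $F$, $|Z|\ge c_0$ and $p:=vZ'/Z\in\mathcal K$ at $H=H_1$.

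\emph{The left endpoint.} With $H_2=(r+1)^{-2}$, \eqref{Z} gives $-vp'=p^2-p+\nu$, where
\[
\Re\nu=\frac{\mu^2H^5}{(1-H)^2(H-H_2)^2},\qquad \Im\nu=\frac{\mu H^2U(U-2H^2)}{F^2(1-H)^2(H-H_2)^2}.
\]
For $\Hh<H\le1/10$ we have
\[
U>r+1,\qquad \frac12\le\frac{HU}{F(H-H_2)}\le1+\frac1F,\qquad \frac{H^2}{H-H_2}\le2H+o(1).
\]
So for large $F$, $0\le\Re\nu\le\mu^2/100$ and $\mu/5\le\Im\nu\le2\mu$.

The field $p^2-p+\nu$ then points strictly into $\mathcal K$ on each of its three sides. Indeed,
\[
-\frac{\mu^2}{64}+\frac{\mu^2}{100}<0,\qquad -\frac32\cdot\frac\mu8+\frac\mu5>0,\qquad \frac1{16}-\frac14+|\nu|<0 .
\]
Hence $p\in\mathcal K$ on $(\Hh,H_1]$. As $\Re p\le0$, also $|Z|\ge c_0$ there.

Since $\Phi_0\ge0$, we have $H_-<H_*<3/F$ and $-R_-\le K(H_*-H_-)\le3F$. So $U_-^2\le6F$, and $FH_-\to1$ uniformly. Therefore $|R|/v\le F^2(H-H_2)/H^2=o(F^3)$ at $H_-$. By \eqref{Z},
\[
|\Phi_-|\ge c_0\big(\mu-o(1)\big)F^3 .
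\]

\emph{The right endpoint.} By \eqref{rh}, $H_+^2\le2F$. On $[2,H_+]$, for large $F$, $R/\sqrt H$ is increasing, $R\ge F^2H/3$, and $|B|\le CF^2/H^2$. The energy $\cE=|Z'|^2+\mu^2F^4H|Z|^2/R^2$ thus satisfies
\[
\cE'\le\frac{|B|}{R\sqrt H}\,\cE\le CH^{-7/2}\cE .
\]
It is bounded at $H=2$, so $|Z'|\le C$ and $|Z|\le C\sqrt H$. Hence $|\Phi_+|\le CF^2H_+\le CF^{5/2}$. For large $F$ this is smaller than $|\Phi_-|$, which proves (ii). \qed

\appendix
\section{Bounds on the coefficients}\label{s:app}

We prove Lemma~\ref{l:co}. Throughout, $2<F\le4$ and $H_-=H_\alpha$.

\subsection{Identities}
Let $d=(F-2)/3\le2/3$. Then $z^2=1+d$, $\delta=d/z^2\le2/5$, $z<1.291$ and $r<1.562$. Put $k=K/d$ and
\[
\zeta=\frac{\rho^2-1}d,\quad \cN=6+9d-(3+6d)\zeta+d\zeta^2,\quad b=\frac{\rho+2}{3(\rho+1)},\quad \psi=\frac{M^2}{3\rho(2\rho+1)} .
\]
Then $s=(1-\zeta)/\rho^2$ and $R=-d^2\zeta\cN/\rho^2$. Hence
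\begin{gather}
\frac R{H-H_*}=d\,\Xi,\qquad \Xi(\zeta)=\frac{z^2\zeta\cN}{\zeta-1},\qquad \kappa=\frac{2k}{\rho\,\Xi},\label{A1}\\
Y=\frac{3(1-b\zeta)}M,\qquad Y-1=\frac{(1-\rho)(\rho+2)}{\delta M},\qquad 1-\frac1Y=\frac{-z^2b\zeta}{1-b\zeta}.\label{A2}
\end{gather}
Let $\Gamma=(y+2J)/(4z^2)$. From $2J-F-2=(V-F)(2V+F+2)/(V+F)$, \eqref{fac}, and $Hy'=z^2/(2\psi)$, we get
\begin{equation}\label{A3}
\Gamma=1+\frac{1-\rho}4\Big[\frac{\rho+2}M-\Big(3-\frac M{z^2}\Big)\Big(2-\frac{F-2}{V+F}\Big)\Big],\qquad P=\frac Y{\rho^2\Gamma},\qquad n=2\psi\Gamma .
\end{equation}
The factor $2-(F-2)/(V+F)$ lies in $[1,2]$.

With $\vartheta=y/(2J)$, differentiating $1/w=4H\vartheta/(1+\vartheta)$ gives
\begin{equation}\label{A4}
\eps=\frac{1-W/J-3\vartheta^2}{(1+\vartheta)^2},\qquad W=\frac{z^2}\psi+y(1+L),
\end{equation}
where
\[
L=\frac{\rho J_\rho}J=\Big(1-\frac{2\rho^2}U\Big)\Big(1+\frac{V(F-2)}{(V+2)(V+F)}\Big).
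\]
The first factor of $L$ equals $3d(1-\zeta)/U$. The second lies in $[1,1.172]$ and is decreasing in $V$ for $V\ge F$.

As a function of $\rho$, $V$ increases up to its maximum $2z^3$ at $\rho=z$, then decreases, and $V\ge F$ on $[1,r]$. Since $J$ increases with $V$,
\begin{equation}\label{AJ}
J\le J|_{\rho=z}=\frac{4z^3(z^2-z+1)}{(z+1)(2z-1)}\le2z^2 .
\end{equation}
The last inequality is $(z-1)(2z^2-2z-1)\le0$. In particular,
\begin{equation}\label{half}
W\ge z^2\quad\Longrightarrow\quad\eps\le1/2 .
\end{equation}
Finally, $\psi$ is increasing for $\rho\ge1$, and
\begin{equation}\label{psi}
\psi=1+(\rho-1)\psi_1,\qquad \psi_1=\frac{\rho^3+3\rho^2-1}{3\rho(2\rho+1)} .
\end{equation}

\subsection{The endpoints}
By Lemma~\ref{l:sec} and $z^3\le1+\frac32d+\frac38d^2$, we have $6+7.5d\le k\le6+9d$. Since $\Phi_0=0$, $\Xi(\zeta_\pm)=k$.

The function $\Xi$ decreases for $\zeta>1$ up to the value $3(r+1)/(r+2)>2$ corresponding to $\Hh$. Also $\Xi(1.61)\le(1+d)(3.09+5.1d)<6+7.5d$. Hence
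\begin{equation}\label{left}
1<\zeta_-\le1.61,\qquad \rho_-\le\rho_1:=(1+1.61d)^{1/2}<1.44 .
\end{equation}
So $H_->0.4823$. By \eqref{rh}, $H_+<1.82$, and thus $\rho_+>0.74$. In particular, $1/2\le b<0.525$ on $[1,H_+]$.

For $H>1$ write $\eta=-\zeta$; then $\Xi$ increases with $\eta$. At $\eta=4/(3+5d)$ we have $\cN=10+9d+d\eta(1+\eta)$, and
\[
\cN\le10+9d+\frac{28d}{9+15d}\le10.5+9.825d\le\frac{(7+5d)(6+7.5d)}{4(1+d)} .
\]
The middle inequality is $12.375d^2-13.075d+4.5\ge0$, whose discriminant is negative. This says that $\Xi\le6+7.5d$ there. So $\eta_+\ge4/(3+5d)>0.63$, and \eqref{A2} gives $1-1/Y_+\ge2/5$.

The same bound gives $d\eta_+\ge(4-3\eta_+)/5$. Hence, at $H_+$,
\[
\frac\cN{6+9d}\ge1+\frac\eta2+\frac{d\eta}8\ge1.1+0.425\eta .
\]
Combining this with $\Xi=k\le6+9d$ and \eqref{A2},
\[
1-\frac1{Y_+}\le\frac{1+\eta_+}{(1.1+0.425\eta_+)(1.9+\eta_+)}\le0.473 .
\]
Thus $5/3\le Y_+\le1.9$.

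\subsection{Proof of (a)}
On $1\le\rho\le z$, $J$ increases with $\rho$, while $y$, $1/\psi$ and $L\ge0$ decrease. So $W$, $W/J$ and $\vartheta$ decrease. At $\rho=1$ we have $J=2+\frac32d$, $y=d$ and $L\le0.586$, whence
\[
J-W-3\vartheta^2J\ge1-1.086d-\tfrac38d^2>0 .
\]
By \eqref{A4}, $\eps$ is positive and increasing in $\rho$. At $\rho=z$,
\[
W-z^2=(z-1)M^{-2}\big[(2z+1)M-z^2(z^3+3z^2-1)\big]\ge0,
\]
because $z^5\le2z^3$ and $3z^4\le4z^2+3z$. So $\eps\le1/2$ by \eqref{half}.

By \eqref{A2}, \eqref{A3} and \eqref{AJ},
\begin{equation}\label{Pstar}
P_*\le\frac{2Y}J\Big|_{\rho=z}=\frac{3+4d}{2z^3(3+3d+d^2)}\le\frac1{2z^2}.
\end{equation}
Since $1-s=z^2\zeta/\rho^2$, it follows that $P_*(1-s)\le\zeta/(2\rho^2)$.

By \eqref{A3}, $\Gamma\le1+0.6(\rho-1)\le3\rho^2/M$. As $b\le1/2$, this yields
\[
P\ge\frac{1-\zeta/2}{\rho^4},\qquad 2P+s\ge\frac{3-2\zeta}{\rho^4}\ge\frac{3(1-\zeta/2)^2}{\rho^4}.
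\]
Since $\rho(\rho+1)<F$, we also have
\[
\cN=(6+9d)(1-\zeta/2)-d\zeta(3/2-\zeta)\ge\frac{k(1-\zeta/2)}\rho .
\]
Using \eqref{A1} and $|ds|=z^2\rho^{-4}|d\zeta|$, the integral in (a) is therefore at most
\[
\int_0^1\frac{k(1-\zeta)}{\rho^7\cN P}\Big(\frac3{2P+s}\Big)^{1/2}d\zeta\le\int_0^1\frac{1-\zeta}{(1-\zeta/2)^3}\,d\zeta=1 .
\]

\subsection{Proof of (b)}
On $z\le\rho\le\rho_-$, we have $U\ge F$, so $-1<L\le0$ by \eqref{left}. Hence $W/J\ge1/(2\psi(1.44))>0.41$, and $\eps\le0.59$. Also $W\le z^2+d\le(F+2)/2\le J$ and $\vartheta\le1/6$, so $\eps\ge-1$.

The function $\sigma^2=\rho^4+2\rho+\rho^{-2}$ increases for $\rho\ge1$. Using $2\rho_1\le1+\rho_1^2$ and $\rho_1^{-2}\le1-0.48(\rho_1^2-1)$, we find $\sigma_-^2\le4+4.06d+2.6d^2$. Since $z^3\ge1+1.5d+0.3d^2$,
\[
4z^3(3+3d+d^2)-\sigma_-^2(3+4d)\ge1.82d+1.56d^2-0.8d^3\ge0 .
\]
By \eqref{Pstar}, $\sigma_-^2P_*\le2$.

Next, \eqref{w} and \eqref{fac} give
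\begin{equation}\label{dtau}
d\tau=\frac{d\rho}{2\rho}+\frac{JM}{\rho(r+\rho+1)}\,\frac{d\rho}{r-\rho}.
\end{equation}
The function $M/(\rho(r+\rho+1))$ decreases on $[1,r]$. By \eqref{AJ}, the coefficient of $d\rho/(r-\rho)$ is thus at most $2z(z^2+z+1)/(r+z+1)$. This increases with $z$, since $dr/dz\le2$, and is less than $2.653$ at $F=4$.

Let $\Omega=(r-z)/(r-\rho_-)$. The relation $K(H_*-H_-)=-R_-$ and \eqref{fac} give
\[
\Omega-1=\frac{z^2(\rho-1)(r+\rho+1)(F+V)}{K(\rho+z)}\bigg|_{\rho_-}\le1.61\cdot\frac{F+2z^3}{6+7.5d}\cdot\frac z{\rho_1+1}\cdot\frac{r+z+1}2 .
\]
Each factor increases with $z$, and at $F=4$ the product is less than $1.24$. So $\Omega\le2.24$. As $\rho_-^2/z^2\le1.244$,
\[
T\le\tfrac14\log1.244+2.653\log2.24<2.2 .
\]

It remains to bound $\kappa$. By \eqref{fac},
\[
\kappa=\frac{2K}{z^2}\cdot\frac{\rho+z}{(r+\rho+1)(F+V)}\cdot\frac1{\rho(\rho-1)}\cdot\frac{\rho-z}{r-\rho}\ge0,\qquad \kappa_-=\frac2{\rho_-}.
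\]
The second factor increases with $\rho$, and $(\rho_--1)/(z-1)\le\zeta_-\le1.61$. Let $\omega=(r-\rho)/(r-\rho_-)\in[1,\Omega]$. By \eqref{dtau}, $e^{T-\tau}\le\rho_-^{1/2}\omega^{2.653}$. Therefore
\[
\kappa e^{T-\tau}\le2\rho_-^{1/2}\cdot1.61\,\frac{\Omega-\omega}{\Omega-1}\,\omega^{1.653}
\le2\rho_-^{1/2}\cdot1.61\max_{\omega\ge1}\frac{(2.24-\omega)\,\omega^{1.653}}{1.24}.
\]
The maximum is attained at $\omega=2.24\cdot1.653/2.653$ and is less than $1.19$. Hence $\kappa e^{T-\tau}\le4\rho_-^{1/2}\le2\sigma_-$.

\subsection{Proof of (c)}
Here $0.74\le\rho\le1$, and $\rho^2/4\le\psi_1\le\rho/3$. The lower bound follows from $12\rho^2-5\rho^3\ge4$, and the upper bound from $(1-\rho)(1+\rho-\rho^2)\ge0$.

\emph{Bounds on $n$.} Since $3-M/z^2\ge(1-\rho)(\rho+2)$, the bracket in \eqref{A3} is at most $\rho^3(\rho+2)/M\le\rho^2$. With \eqref{psi}, this gives $\psi\Gamma\le1$, so $n\le2$.

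Since $z^2\le5/3$, the bracket is at least $-\beta$, where $\beta=6-1.2M-(\rho+2)/M>0$. Hence $\psi\Gamma\ge1-\frac14(1-\rho)(\frac43\rho+\beta)$. Now
\[
\tfrac43\rho+6-1.2M\le3.75+2.5(1-\rho)\le3.75\,(\rho+2)/M,
\]
the last step being $(1-\rho)^2(1+2\rho)\ge0$. By \eqref{A2}, $n\ge2-1.375\,\delta(Y-1)\ge2-0.55(Y-1)$.

\emph{Bounds on $n\eps$.} As $\psi\le1$ and $L\ge0$, \eqref{half} gives $n\eps\le1$. By \eqref{A3} and \eqref{A4}, the inequality $n\eps\ge-1$ is equivalent to
\begin{equation}\label{last}
J\ge y(1+L)+\frac y{4J}\Big(3y-\frac{2z^2}\psi\Big).
\end{equation}
From $\rho\ge0.74$ and $F\le4$ we obtain $V\ge0.74F+0.334$, and so
\[
J\ge0.45(V+2)\ge0.333F+1.05 .
\]
We also obtain
\[
y\le0.4372F-0.5628,\qquad L\le0.884,\qquad 3y-2z^2\le0.225 .
\]
The right side of \eqref{last} is thus at most $1.884y+0.04\le0.824F-1.02$. This is less than $0.333F+1.05$ for $F\le4$.

\emph{Bounds on $\kappa$.} By Lemma~\ref{l:sec}, $\kappa=2\sqrt H\,\ell/R\ge2$. Since $\cN\ge k(1+\eta/2)$, \eqref{A1} and \eqref{A2} give
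\[
\kappa\le\frac{2b}\rho\cdot\frac Y{Y-1}\cdot\frac{1+\eta}{(1+b\eta)(1+\eta/2)}\le\frac{2b}\rho\cdot\frac Y{Y-1}.
\]
Finally, by \eqref{A2},
\[
\frac{2b}\rho-1=\delta(Y-1)\,\frac{3\rho+4}{3(\rho+2)}\cdot\frac M{M-1}\le\frac25\cdot\frac79\cdot1.777\,(Y-1)\le\frac59(Y-1).
\]
So $\kappa\le\bar\kappa$, and Lemma~\ref{l:co} is proved. \qed

\end{document}
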